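# The Complexity Functions of Minimal and Toeplitz Subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which functions occur as the subword complexity of an aperiodic minimal subshift, up to a linear rescaling of the argument. The answer consists of two inequalities for the increments of the function over dyadic intervals. They hold for every aperiodic word, and every function that satisfies them is realised by a uniquely ergodic Toeplitz subshift over two letters. In particular, every non-decreasing submultiplicative function of at least linear growth is, up to constants, the complexity of such a subshift. This removes the linear error term from a theorem of Greenfeld, Moreira and Zelmanov. As an application, simple algebras of prescribed growth are obtained over every field.

**Contents**

1. Introduction
2. Admissible Functions
3. Construction of the Toeplitz Word
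4. Subword Complexity
5. Application: Growth of Simple Algebras

## 1 Introduction

The complexity function $\mathcal C(n)$ of an infinite word or a subshift counts its subwords of length $n$. It was introduced by Morse and Hedlund ([MH38]), and it is an old problem to decide which functions arise in this way, see for instance [Fer99]. We study this problem for minimal subshifts, or equivalently for uniformly recurrent words. Minimality is the natural irreducibility assumption in symbolic dynamics. It is also the property that makes the algebra associated to an aperiodic subshift simple.

**Complexity functions.** The complexity of an aperiodic word is increasing and submultiplicative. Words whose complexity follows a given sufficiently regular function were constructed in [Cas03] and [MM10]. Without regularity assumptions, the problem was treated by Greenfeld, Moreira and Zelmanov in [GMZ24], which is the work closest to ours. They compare functions up to constant factors in both the argument and the value, which we call weak equivalence. They show that every non-decreasing submultiplicative function $f$ of at least linear growth is weakly equivalent to the complexity of a *recurrent* word.

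For *minimal* subshifts they obtain a complexity between $f(n)$ and $nf(n)$, again up to constants. This was extended to strictly ergodic subshifts in [GMZ25], with the same linear error. To our knowledge, it has remained open whether the error can be removed, and thus which functions are the complexity functions of minimal subshifts.

**Toeplitz words.** Toeplitz words ([JK69]) are built by repeatedly filling the holes of a periodic word. Examples with polynomial complexity were given in [CK97] and [Kos98]. For simple Toeplitz words, Sell computed the complexity exactly in [Sel20], extending a method of [GLN17]. Such a word has the form $\ldots p^{(i)}\star p^{(i)}\star\ldots$, with single letters $\star$ and with blocks $p^{(i)}$ that are prefixes and suffixes of each other. An upper bound comes from listing the subwords of $p^{(i)}a\,p^{(i)}$. A lower bound comes from the fact that the suffixes of $p^{(i)}$ are right special.

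We take over this block structure and both arguments, but use them in the opposite direction. They show that blocks with a single hole create minimality at a cost of only $O(n)$ subwords of length $n$. The holes are then free to carry the prescribed complexity.

**Growth of algebras.** The growth functions of finitely generated algebras were characterised by Bell and Zelmanov in [BZ21], through inequalities for their increments. Our characterisation is of the same type. We also borrow from [BZ21] and [GMZ24] the use of binary words whose ones are far apart. Their constructions contain arbitrarily long runs of zeros and are therefore not minimal. By a theorem of Nekrashevych ([Nek16]), an aperiodic minimal subshift gives a simple algebra of growth $n\,\mathcal C(n)$. The linear error above therefore reappears when one tries to prescribe the growth of simple algebras in this way.

**Content of the paper.** We call a non-decreasing function $g$ admissible if its increments $\delta_k=g(2^{k+1})-g(2^k)$ satisfy $\delta_k\ge 2^k$ and if $2^{-k}\log\delta_k$ is decreasing up to a constant factor. Our main result, Theorem 4.5, states that the following three classes coincide up to a rescaling $n\mapsto Cn$ of the argument:

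- the complexity functions of aperiodic words,
- the admissible functions,
- the complexity functions of aperiodic, uniquely ergodic Toeplitz subshifts over $\{0,1\}$.

No constant factor in the value is allowed here, so the statement is finer than that of [GMZ24] even for arbitrary words. The version for weak equivalence, which solves the problem described above, is Theorem 4.8.

Section 2 fixes the notation and shows that complexity functions are admissible. In Section 3, a Toeplitz word is associated to every admissible function of subexponential growth. Its complexity is bounded from above and below in Section 4, which yields the main results. Simple algebras are discussed in Section 5.

## 2 Admissible Functions

In this section we introduce our notions of equivalence and the class of admissible functions. We then derive the necessary conditions on a complexity function by counting right special words.

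### 2.1 Words, Subshifts and Equivalence

All alphabets are finite, $\mathbb N=\{1,2,\ldots\}$, and logarithms are to base two. For a one-sided infinite word $x=x(0)x(1)\ldots$ we write $x[s,t)=x(s)\ldots x(t-1)$. Subshifts are two-sided. The set of finite subwords of a word or subshift is denoted by $\operatorname{Sub}(\cdot)$, and $\mathcal C(n)$ is the number of subwords of length $n$.

We call a word *aperiodic* if it is not eventually periodic, and a subshift aperiodic if it is infinite. Let $d(u)\geq 1$ be the number of letters by which a subword $u$ can be extended to the right. The word $u$ is *right special* if $d(u)\ge2$. The growth of the complexity is
$$\mathcal G(n):=\mathcal C(n+1)-\mathcal C(n)=\sum_{|u|=n}\big(d(u)-1\big).$$
In the aperiodic case, $\mathcal G(n)\ge1$ holds for all $n$ ([MH38]).

A position $t$ of $x$ is *$P$-periodic* if $x(t')=x(t)$ for all $t'\equiv t \pmod P$. The word $x$ is a *Toeplitz word* if every position is $P$-periodic for some $P$. It is *regular* if, in addition, the density of the $P$-periodic positions comes arbitrarily close to one for suitable $P$. The Toeplitz subshift of $x$ consists of all two-sided words $\omega$ with $\operatorname{Sub}(\omega)\subseteq\operatorname{Sub}(x)$. It is minimal and has the same subwords as $x$. If $x$ is regular, then it is uniquely ergodic ([JK69], see also [Dow05]).

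Two non-decreasing functions $f,g:\mathbb N\to\mathbb N$ are *equivalent* if there is a $C\in\mathbb N$ with
$$f(n)\le g(Cn)\quad\text{and}\quad g(n)\le f(Cn)\qquad\text{for all large } n .$$
They are *weakly equivalent* if there is a $C$ with $f(n)\le Cg(Cn)$ and $g(n)\le Cf(Cn)$ for all large $n$.

For a non-decreasing function $g:\mathbb N\to\mathbb N$ and $k\ge1$, put $\delta_k:=g(2^{k+1})-g(2^k)$. We call $g$ *admissible* with constant $D\ge1$ if
$$\delta_k\ge2^k\quad\text{for all }k\ge1,\tag{A1}$$
$$\log\delta_l\le D\cdot2^{l-k}\log\delta_k\quad\text{for all }l\ge k\ge1.\tag{A2}$$
With $h_k:=2^{-k}\log\delta_k$, condition (A2) reads $h_l\le Dh_k$. Hence either $h_k\to0$ or $\inf_k h_k>0$. We refer to these as the *subexponential* and the *exponential* case.

### 2.2 Inequalities for the Growth of the Complexity

**Proposition 2.1.** *The complexity function of an aperiodic word or subshift is admissible with constant $D=9$.*

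*Proof.* Condition (A1) follows from $\mathcal G\ge1$. For (A2), fix $k\ge1$ and write $n=2^k$ and $\delta=\delta_k\ge n$. For a subword $v$ of length $n$ and $1\le r\le n$, let $\lambda_r(v)$ be the number of subwords $uv$ with $|u|=r$. Then
$$\sum_{|v|=n}\big(\lambda_r(v)-1\big)=\mathcal C(n+r)-\mathcal C(n)\le\delta .$$
In a subshift, no term of this sum is negative. In a one-sided word, $\lambda_r(v)=0$ forces $v$ to start at one of the first $r$ positions, so at most $r$ terms equal $-1$. In both cases we get $\lambda_r(v)\le\delta+r+1\le3\delta$.

A subword of length $N\ge n$ arises from its suffix of length $n$ by at most $N/n$ extensions to the left, each by at most $n$ letters. Each extension also extends the current prefix of length $n$, so there are at most $3\delta$ choices for it. Hence at most $(3\delta)^{N/n}$ subwords of length $N$ have a given suffix $v$ of length $n$. Each of them has at most $d(v)$ right extensions. This yields
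$$\mathcal G(N)\le(3\delta)^{N/n}\,\mathcal G(n)\le(3\delta)^{N/n}\,\delta .$$
Now let $l\ge k$ and $J=2^{l-k}$, and sum over $2^l\le N<2^{l+1}$. Since $\delta\ge2$, we have $3\delta\le\delta^3$ and $2^l=Jn\le\delta^{J+1}$. Therefore $\delta_l\le\delta^{J+1}\cdot\delta^{6J}\cdot\delta\le\delta^{9J}$. ∎

Submultiplicativity does not capture this restriction. A similar phenomenon for algebras was found in [Gre23].

**Example.** Define a continuous function $\psi$ on $[1,\infty)$ as follows. Let $a_1=1$, $\psi(1)=1$ and $n_j:=ja_j$. The function $\psi$ is constant on $[a_j,n_j]$, and $\psi(x)/x$ is constant on $[n_j,a_{j+1}]$. The integers $a_{j+1}\ge2n_j$ are chosen so large that $\psi(n_j)\ge j\log n_j$ holds for all $j$. Since $\psi(x)/x$ is non-increasing, $\psi$ is subadditive. Thus $f(n):=n+\lceil2^{\psi(n)}\rceil$ is strictly increasing and submultiplicative.

Suppose that $f$ is equivalent to an admissible function $g$, with a constant $C$ that is a power of two. For large $j$, choose $k$ with $n_j/(4C)<2^k\le n_j/(2C)$. Then $\delta_k\le f(C2^{k+1})-f(2^k/C)\le n_j$, because both arguments lie in $[a_j,n_j]$. By (A2) we obtain
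$$f(2n_j)\le g(2Cn_j)\le f(n_j)+n_j^{O(1)} .$$
For large $j$ this contradicts $f(2n_j)\ge2^{2\psi(n_j)}$ and $2^{\psi(n_j)}\ge n_j^{\,j}$. So $f$ is not equivalent to any complexity function.

## 3 Construction of the Toeplitz Word

Throughout this section, $g$ is admissible with constant $D$ and subexponential. We construct a word $\xi$ in which subwords of length about $2^k$ keep being new until roughly position $g(2^k)$. The first subsection provides the numerical parameters. In the second one, $\xi$ is defined and shown to be a regular Toeplitz word.

### 3.1 The Parameters

Let $E$ be the least power of two with $E\ge6D$. For $k\ge1$ we define
$$\ell_k:=16E\cdot2^k,\qquad T_k:=\ell_k\Big(\Big\lceil \frac{g(2^k)}{\ell_k}\Big\rceil+1\Big),\qquad N_k:=\frac{T_{k+1}-T_k}{\ell_k}.$$
Thus
$$g(2^k)+\ell_k\le T_k<g(2^k)+2\ell_k. \tag{1}$$
Moreover, let $G_k$ be the least power of two with $G_k\ge4$ and
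$$\frac{\log G_k}{G_k}\le\frac{h_k}{E}. \tag{2}$$
Since $h_k\to0$, we have $G_k\to\infty$.

**Proposition 3.1.** *If $2^k\ge2E$ and $G_k\ge8$, then $N_k$ is an integer with $1\le N_k\le\delta_k$, and*
$$G_k\le2E\cdot2^k,\qquad \frac{\log G_k}{G_k}>\frac{h_k}{2E}.$$

*Proof.* Both $T_k$ and $T_{k+1}$ are multiples of $\ell_k$. By (1) and $\ell_{k+1}=2\ell_k$ we have $\delta_k<T_{k+1}-T_k<\delta_k+3\ell_k$. Hence $1\le N_k<\delta_k/\ell_k+3\le\delta_k$.

The number $G=2E\cdot2^k$ satisfies $\log G\le2k$, and (A1) gives $h_k\ge k2^{-k}$. So $G$ satisfies (2), and $G_k\le G$ follows. The last inequality holds because $G_k/2$ violates (2). ∎

Next we choose integers $q_1,k_1,q_2,k_2,\ldots$ one after the other, starting from $q_1=2$. With $Q_i:=2^{q_i}$, we take them so large that
$$2^{k_i}\ge T_{q_i},\qquad G_k\ge Q_i^2\ \text{ for all }k\ge k_i,\qquad Q_{i+1}\ge2^i\,T_{k_i+1}. \tag{3}$$
Since $T_k>16E\cdot2^k$, we have $q_1<k_1<q_2<k_2<\ldots$, and Proposition 3.1 applies to all $k\ge k_1$.

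Put $S_i:=T_{k_i}$. Then $S_i$ is a multiple of $Q_i$, and
$$Q_i<S_i,\qquad 2^iS_i\le Q_{i+1}. \tag{4}$$
The interval of positions $[S_i,S_{i+1})$ is called *stage* $i$. We say that the *levels* $k$ with $k_i\le k<k_{i+1}$ belong to stage $i$.

### 3.2 Filling the Holes

Let $k$ belong to stage $i$ and put $m:=\ell_k/(4Q_i)$. A *code word of level $k$* is a binary word
$$e=11\,0^{m-2}\;b\;0^{m}.$$
Here $b$ is a concatenation of $\ell_k/(4G_k)$ words of length $2G_k/Q_i$. Each of them contains exactly one letter $1$, and this letter lies in its first half. All these numbers are positive integers by Proposition 3.1 and (3).

We call the prefix $11$ the *marker* and $b$ the *body* of $e$. The length of $e$ is $4m=\ell_k/Q_i$. Two ones in the body are more than $G_k/Q_i$ positions apart. In a concatenation of code words, $11$ therefore occurs only as a marker.

**Proposition 3.2.** *There are at least $N_k$ code words of level $k$.*

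*Proof.* Their number is $(G_k/Q_i)^{\ell_k/(4G_k)}$. Because of $G_k\ge Q_i^2$ and Proposition 3.1, its logarithm is at least
$$\frac{\ell_k}{8}\cdot\frac{\log G_k}{G_k}>2E\cdot2^k\cdot\frac{h_k}{2E}=\log\delta_k\ge\log N_k. \qquad∎$$

For every level $k\ge k_1$ we fix $N_k$ different code words. The word $\xi\in\{0,1\}^{\mathbb N_0}$ is now defined stage by stage. It starts with $S_1$ zeros. When $\xi[0,S_i)$ is known, we set
$$p^{(i)}:=\xi[0,Q_i-1)$$
and let $\sigma_i$ be the substitution $a\mapsto p^{(i)}a$. For every level $k$ of stage $i$, we define $\xi[T_k,T_{k+1})$ as the concatenation of the words $\sigma_i(e)$, where $e$ runs through the $N_k$ chosen code words of level $k$. These words have length $\ell_k$ and are called the *segments* of level $k$.

On stage $i$, the word $\xi$ thus has the form
$$p^{(i)}\star p^{(i)}\star\ldots p^{(i)}\star .$$
The positions of the letters $\star$, that is, the positions in stage $i$ that are congruent to $-1$ modulo $Q_i$, are called the *holes* of the stage. Reading the holes gives a concatenation of pairwise different code words.

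**Remark.** Stage $i$ continues long after the next block $p^{(i+1)}$ has been completed. This overlap is essential. Stage $i+1$ can only supply enough subwords of lengths much larger than $Q_{i+1}$, so stage $i$ has to cover the lengths in between.

**Proposition 3.3.** *For $j\ge i$, the block $p^{(i)}$ is a prefix and a suffix of $p^{(j)}$. Moreover, $\mathcal C_\xi(n+1)\ge\mathcal C_\xi(n)+1$ holds for all $n$.*

*Proof.* All blocks are prefixes of $\xi$. By (4), the interval $[Q_{i+1}-Q_i,Q_{i+1})$ lies in stage $i$. It starts at a multiple of $Q_i$, so $p^{(i+1)}$ ends with $p^{(i)}$.

Every code word starts with $110$, so both $p^{(i)}0$ and $p^{(i)}1$ occur in $\xi$. Hence all suffixes of all blocks are right special. ∎

**Proposition 3.4.** *The word $\xi$ is a regular Toeplitz word.*

*Proof.* Fix $i$. Let $t$ be a multiple of $Q_i$ whose remainder modulo $Q_{i+1}$ is either zero or at least $S_i$. We show by induction on $t$ that
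$$\xi[t,t+Q_i-1)=p^{(i)} .$$
For $t=0$ this is the definition of $p^{(i)}$. If $0<t<S_{i+1}$, then $t\ge S_i$, so $t$ lies in stage $i$ and the claim holds by construction.

Otherwise $t$ lies in a stage $j>i$. Let $t'<t$ be the remainder of $t$ modulo $Q_j$. A copy of the prefix $p^{(j)}$ starts at $t-t'$, and $t'+Q_i-1\le Q_j-1$. Hence $\xi[t,t+Q_i-1)=\xi[t',t'+Q_i-1)$. Since $t'\equiv t\pmod{Q_{i+1}}$, the induction hypothesis applies to $t'$.

It follows that all positions less than $Q_i-1$ are $Q_{i+1}$-periodic. It also follows that the $Q_{i+1}$-periodic positions have density at least $(1-S_i/Q_{i+1})(1-1/Q_i)$, which tends to one by (4). ∎

## 4 Subword Complexity

We now show that the complexity of $\xi$ is equivalent to $g$. For the upper bound, subwords are sorted by the position of their first occurrence. For the lower bound, we show that a sufficiently long subword determines its position. The second subsection adds the exponential case and gives the characterisation, and the third one treats weak equivalence.

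### 4.1 Inequalities for the Complexity

We keep the notation of Section 3.

**Proposition 4.1.** *For all $k\ge k_1$ we have $\mathcal C_\xi(2^k)\le T_k+\delta_k+12\cdot2^k$.*

*Proof.* Let $k$ belong to stage $i$ and write $n=2^k$. At most $T_k$ subwords of length $n$ occur first at a position less than $T_k$. Now let $u=\xi[t,t+n)$ be a first occurrence with $t\ge T_k$, and let $j\ge i$ be the stage that contains $t$.

*Case 1: $Q_j>n$.* The occurrence does not lie inside one of the copies of $p^{(j)}$ that make up stage $j$, since $u$ would then occur earlier. By Proposition 3.3, it is therefore a subword of $p^{(j)}a\,p^{(j)}$ that contains the middle letter $a$. This is also true if it reaches into stage $j+1$.

Again by Proposition 3.3, the first and the last $n-1$ letters of $p^{(j)}$ are the same for all $j$ with $Q_j>n$. Hence $u$ is determined by $a$ and by the place of $a$ in $u$. All these stages together contribute at most $2n$ words.

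*Case 2: $Q_j\le n$.* Since $Q_{i+2}>2^{k_{i+1}}>n$, we have $j\in\{i,i+1\}$. Fix $j$. At most $n$ positions $t$ give an occurrence that reaches beyond stage $j$. In all other cases, $u$ is determined by the remainder of $t$ modulo $Q_j$ and by the set $H\subseteq[0,n)$ of those $y$ for which $t+y$ is a hole filled with $1$.

The occurrence meets only segments of levels $l\ge k$. In these, a one of a marker and a one of a body are at least $\ell_k/4-Q_j>n$ positions of $\xi$ apart. The same holds for ones in different markers or in different bodies. Hence $H$ comes from a single marker or from a single body.

If $H$ is non-empty and comes from a marker, then $u$ is determined by the position of the first hole of this marker relative to $t$. This lies in $[-Q_j,n)$, so there are at most $2n$ such words.

Otherwise, the elements of $H$ are more than $G:=\min_{l\ge k}G_l$ apart. If $G\ge n$, then $H$ has at most one element. This gives at most $Q_j\le n$ words with empty $H$, and at most $n$ further words, since an element of $H$ determines the remainder of $t$.

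If $G<n$, we divide $[0,n)$ into $n/G$ intervals of length $G$. Each contains at most one element of $H$, so there are at most $n(G+1)^{n/G}$ words. From $n>G\ge4$ we get $n\le G^{n/G}$, so this number is at most $G^{3n/G}$. Choose $l\ge k$ with $G=G_l$. By (2) and (A2),
$$\frac{3n\log G}{G}\le\frac{3n\,h_l}{E}\le\frac{3D}{E}\,n\,h_k\le\frac12\log\delta_k .$$

Thus each of the two stages in Case 2 contributes at most $5n+\sqrt{\delta_k}$ words. Since $2\sqrt{\delta_k}\le\delta_k$, the claim follows. ∎

**Proposition 4.2.** *For all $k\ge k_2$ we have $\mathcal C_\xi(2\ell_k)\ge T_k-2^k-4\ell_k$.*

*Proof.* Let $k$ belong to stage $i\ge2$ and write $L=2\ell_k$. By (3) we have $2^k\ge T_{q_i}$, and $q_i>k_{i-1}$. Hence the interval $[2^k,T_k)$ meets only the stages $i-1$ and $i$, and only segments whose level lies between $q_i$ and $k-1$.

Consider the intervals $[t,t+L)$ that are contained in $[2^k,T_k)$ and lie in a single stage. There are at least $T_k-2^k-2L$ of them. Each contains two consecutive complete segments, because the segments have length at most $L/4$. We show that these intervals carry pairwise different words.

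First assume that $\xi[t,t+L)=\xi[t',t'+L)$ and that both intervals lie in the same stage $j$. If two positions $s$ and $s+Q_j$ of this stage carry different letters, then they are holes. Such a pair exists in $[t,t+L)$, namely the second and third hole of a complete segment. This implies $t\equiv t'\pmod{Q_j}$.

Consequently, the same binary word is read in the holes of both intervals. It contains at least two markers. The part from the first marker up to, but not including, the second one is a complete code word. Every code word is used at most once in stage $j$, so $t=t'$.

Now we compare the two stages. An interval in stage $i-1$ contains a complete segment of some level $l\ge q_i$. The final zeros of its code word give a subword of length $\ell_l/4\ge2Q_i$ with period $Q_{i-1}$.

In stage $i$, on the other hand, every subword of length $2Q_i$ contains $p^{(i)}$. By (3), the block $p^{(i)}$ contains the first segment of stage $i-1$. This segment does not have period $Q_{i-1}$, because its code word starts with $110$. Hence the words from the two stages are different. ∎

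### 4.2 Characterising the Complexity Functions

**Theorem 4.3 (Subexponential case).** *Let $g$ be admissible with constant $D$ and subexponential, and let $E$ be the least power of two with $E\ge6D$. Then there is an aperiodic regular Toeplitz word $\xi$ over $\{0,1\}$ with*
$$\mathcal C_\xi(n)\le g(256E\,n)\quad\text{and}\quad g(n)\le\mathcal C_\xi(256E\,n)\qquad\text{for all large }n .$$

*Proof.* The word $\xi$ from Section 3 is aperiodic and regular Toeplitz by Propositions 3.3 and 3.4. Let $k\ge k_2$. Proposition 4.1 and (1) give
$$\mathcal C_\xi(2^k)\le g(2^{k+1})+(32E+12)2^k\le g(64E\cdot2^k)+64E\cdot2^k\le g(128E\cdot2^k),$$
where (A1) was used in the last step.

Proposition 4.2 and (1) give $\mathcal C_\xi(32E\cdot2^k)\ge g(2^k)-64E\cdot2^k$. By Proposition 3.3, the complexity grows by at least one in every step. Hence
$$\mathcal C_\xi(96E\cdot2^k)\ge g(2^k).$$
For arbitrary large $n$, choose $k$ with $n\le2^k<2n$ and use monotonicity. ∎

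For the exponential case a single subshift is enough. We use a variant of Grillenberger's construction ([Gri73]) and include the short argument.

**Proposition 4.4.** *There is a uniquely ergodic Toeplitz subshift over $\{0,1\}$ whose complexity is equivalent to every admissible function with $\inf_kh_k>0$.*

*Proof.* Let $\mathcal W_0=\{0,1\}^3$. Given $\mathcal W_k$, choose $w_k\in\mathcal W_k$. Let $\mathcal W_{k+1}$ consist of all concatenations that start with $w_k$ and use every word of $\mathcal W_k$ exactly once. Write $m_k=\#\mathcal W_k$ and $\lambda_k=|w_k|$, so that $m_{k+1}=(m_k-1)!$ and $\lambda_{k+1}=m_k\lambda_k$.

The word $x=\lim w_k$ is, for every $k$, a concatenation of words from $\mathcal W_{k+1}$. So $w_k$ occurs at all multiples of $\lambda_{k+1}$, and $x$ is a Toeplitz word. The numbers of occurrences of a word $u$ in two elements of $\mathcal W_{k+1}$ differ by at most $|u|m_k=|u|\lambda_{k+1}/\lambda_k$. Hence $u$ has a uniform frequency, and the subshift is uniquely ergodic.

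Since $m_k\ge8$, we have $m_{k+1}\ge(m_k/4)^{m_k}$ and thus
$$\frac{\log m_{k+1}}{\lambda_{k+1}}\ge\frac{\log m_k}{\lambda_k}-\frac2{\lambda_k}.$$
With $\log m_0=\lambda_0$ and $\sum_k2/\lambda_k\le16/21$, this gives $\mathcal C_x(\lambda_k)\ge m_k\geq 2^{\lambda_k/5}$. By submultiplicativity, $2^{n/5}\le\mathcal C_x(n)\le2^n$ holds for all $n$.

If $g$ is admissible and $\inf h_k>0$, then $\inf h_k\le h_k\le Dh_1$. So there are $\alpha,\beta>0$ with $2^{\alpha n}\le g(n)\le2^{\beta n}$ for large $n$. Any two functions with bounds of this form are equivalent. ∎

**Theorem 4.5 (Characterisation up to equivalence).** *For a non-decreasing function $f:\mathbb N\to\mathbb N$, the following statements are equivalent.*

1. *$f$ is equivalent to the complexity function of an aperiodic word or subshift.*
2. *$f$ is equivalent to an admissible function.*
3. *$f$ is equivalent to the complexity function of an aperiodic, minimal and uniquely ergodic Toeplitz subshift over $\{0,1\}$.*

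*Proof.* Proposition 2.1 shows that the first statement implies the second. Theorem 4.3 and Proposition 4.4 show that the second implies the third. The third clearly implies the first. ∎

For zero entropy, the rescaling constant is absolute.

**Corollary 4.6.** *Let $x$ be an aperiodic word or subshift, over any alphabet, with $\frac1n\log\mathcal C_x(n)\to0$. Then there is a regular Toeplitz word $\xi$ over $\{0,1\}$ with $\mathcal C_\xi(n)\le\mathcal C_x(2^{14}n)$ and $\mathcal C_x(n)\le\mathcal C_\xi(2^{14}n)$ for all large $n$.*

*Proof.* Apply Theorem 4.3 to $g=\mathcal C_x$, with $D=9$ and $E=64$. ∎

### 4.3 Application: Submultiplicative Functions

Under weak equivalence, the increments of a function can be enlarged at no cost. The following proposition uses this to pass from conditions on $f$ to conditions on its increments.

**Proposition 4.7.** *Let $f:\mathbb N\to\mathbb N$ be non-decreasing with $f(n)\ge n$. Assume that there is a $D\ge1$ with $\log f(2^l)\le D\,2^{l-k}\log f(2^k)$ for all $l\ge k\ge1$. Then there is an admissible function $g$ with $f\le g\le6f$.*

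*Proof.* Put $F_k=f(2^k)$ and $R_k=\big\lceil\sqrt{2^kF_k}\,\big\rceil$. Since $F_k\ge2^k$, we have $2^k\le R_k\le F_k$. Define
$$g(n):=f(n)+\sum_{k\ge0,\ 2^{k+1}\le n}R_k .$$
The sum is at most $2\sqrt{f(n)}\sum_{2^{k+1}\le n}2^{k/2}\le5\sqrt{nf(n)}\le5f(n)$.

The increments of $g$ are $\delta_k=F_{k+1}-F_k+R_k$. They satisfy $\delta_k\ge2^k$ and $\sqrt{F_k}\le\delta_k\le F_{k+1}$. For $l\ge k\ge1$ we obtain
$$\log\delta_l\le\log F_{l+1}\le2D\,2^{l-k}\log F_k\le4D\,2^{l-k}\log\delta_k . \qquad∎$$

**Theorem 4.8 (Characterisation up to weak equivalence).** *A non-decreasing function is weakly equivalent to the complexity function of an aperiodic minimal subshift if and only if it is weakly equivalent to a non-decreasing submultiplicative function $f:\mathbb N\to\mathbb N$ with $f(n)\ge n$. In this case, the subshift can be chosen to be a uniquely ergodic Toeplitz subshift over $\{0,1\}$.*

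*Proof.* The complexity function of an aperiodic subshift has the three stated properties. Conversely, a submultiplicative $f$ satisfies the assumption of Proposition 4.7 with $D=1$. Now Theorem 4.5 applies. ∎

## 5 Application: Growth of Simple Algebras

In this section we transfer the result to associative algebras. Let $A$ be a unital algebra over a field $\mathbb K$, generated by a finite-dimensional subspace $V$ that contains $1$. Its growth function is $n\mapsto\dim V^n$. Up to weak equivalence, it does not depend on $V$. We use the following result.

**Proposition 5.1 ([Nek16]).** *Let $\Omega$ be an aperiodic minimal subshift and $\mathbb K$ a field. The crossed product of the algebra of locally constant functions $\Omega\to\mathbb K$ by the shift is finitely generated and simple. Its growth function is weakly equivalent to $n\,\mathcal C_\Omega(n)$.*

**Corollary 5.2.** *Let $\gamma:\mathbb N\to\mathbb N$ be non-decreasing and submultiplicative. Assume that there is a $c>0$ with*
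$$\gamma(n)\ge cn^2\quad\text{and}\quad\frac{\gamma(m)}m\ge c\,\frac{\gamma(n)}n\qquad\text{for all }m\ge n .$$
*Then over every field there is a finitely generated simple algebra whose growth function is weakly equivalent to $\gamma$.*

*Proof.* Let $f(n)$ be the maximum of $n$ and the numbers $\lceil\gamma(m)/m\rceil$ with $m\le n$. Then $f$ is non-decreasing. By assumption, $nf(n)$ and $\gamma(n)$ differ by a bounded factor. Moreover, $\gamma(n)\le nf(n)\le f(n)^2$. For $J\in\mathbb N$ and $n\ge2$, submultiplicativity gives
$$f(Jn)\le\max\{Jn,\gamma(n)^J\}\le f(n)^{2J}.$$
So Proposition 4.7 applies to $f$. By Theorem 4.5, there is an aperiodic minimal subshift whose complexity is weakly equivalent to $f$. The claim now follows from Proposition 5.1. ∎

**Example.** Let $\gamma$ be the growth function of a finitely generated group that is not virtually cyclic. Then $\gamma(n)\ge cn^2$ holds for some $c>0$ ([WD84]). Placing disjoint balls of radius $n$ along a geodesic shows that $\gamma(m)\ge\frac m{6n}\gamma(n)$ for $m\ge n$. Hence every such group has the same growth, up to weak equivalence, as a simple algebra over any given field.

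**Remark.** The two assumptions involving $c$ in Corollary 5.2 hold for every function $n\,\mathcal C_\Omega(n)$ with $\Omega$ aperiodic. The corollary therefore describes all growth types of the algebras in Proposition 5.1. It does not decide which other growth types occur among arbitrary simple algebras.
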